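\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}^b}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ob}{\mathsf{ob}}

\title{Adjunctions and deformations of $\bbP$-functors}
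\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meachan and Raedschelders determined when a split $\bbP$-functor $F:\cD(X)\to\cD(Y)$ pushes forward to a spherical functor on a one-parameter deformation of $Y$, and showed that pushforward then intertwines the two twists. We give a short proof of their theorem from one exact triangle and the formal properties of adjunctions. The intertwining relation turns out to hold for every Fourier--Mukai functor, and it lets us deduce the invertibility of the $\bbP$-twist from that of the spherical twist. The triangle is due to Huybrechts and Thomas, and we include its proof in an appendix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many of the known symmetries of derived categories of Calabi--Yau and hyperk\"ahler varieties come from two constructions: the spherical twists of Seidel and Thomas \cite{ST01}, and the $\bbP$-twists of Huybrechts and Thomas \cite{HT06}. Deformation theory links them. Let $j:Y\hookrightarrow\cY$ be a fibre of a smooth family over a curve. It was shown in \cite{HT06} that $j_*$ turns a $\bbP$-object which is obstructed in this family into a spherical object, and that it intertwines the associated twists.

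Both kinds of object have since been replaced by functors \cite{Add16,AL17a,Cau12}, and Meachan and Raedschelders \cite{MR19} extended the link to this setting. Their criterion allows the source of the functor to deform as well, in any of the directions parametrised by its second Hochschild cohomology. This note gives a simpler proof of their main result \cite[Theorem 1.1]{MR19}, whose precise form is \cite[Theorems 3.6 and 4.3]{MR19}.

\begin{thm}[See Theorems \ref{thm:spherical} and \ref{thm:intertwine}, and Corollary \ref{cor:equiv}]
\label{thm:main}
Suppose that $X$ and $Y$ are smooth and projective, that $F:\cD(X)\to\cD(Y)$ is a split $\bbP^n$-functor, and that $\HH^{2n+2}(X)=0$. Let $v\in\HH^2(Y)$ be the class of a one-parameter deformation $j:Y\hookrightarrow\cY$. The following are equivalent:
\begin{enumerate}
\item $j_*F:\cD(X)\to\cD(\cY)$ is spherical;
\item $\ob_F(u,v)\neq0$ for all $u\in\HH^2(X)$; that is, $F$ does not deform to first order along $(u,v)$ for any generalised deformation $u$ of $X$.
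\end{enumerate}
When they hold, the $\bbP$-twist $P_F$ is a well-defined autoequivalence, and the square
\[
\begin{tikzcd}
\cD(Y)\ar[r,"j_*"]\ar[d,"P_F"'] & \cD(\cY)\ar[d,"T_{j_*F}"]\\
\cD(Y)\ar[r,"j_*"] & \cD(\cY)
\end{tikzcd}
\]
commutes up to an isomorphism of Fourier--Mukai kernels.
\end{thm}

The square is the harder half. The proof in \cite{MR19} follows that of \cite[Proposition 2.7]{HT06}. One constructs a kernel on $\cY\times_C\cY$, where $C$ is the base curve, identifies its pushforward to $\cY\times\cY$ using Grothendieck duality, identifies its restriction to $Y\times Y$ using an Atiyah class computation and a diagram chase, and applies a lemma of Chen. Both halves of the theorem also draw on Toda's comparison of Atiyah classes with Hochschild classes, and the invertibility of $P_F$ is quoted from \cite{Cau12}.

Our proof needs none of these steps. Its geometric input is the exact triangle
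\[
\one[-2]\xrightarrow{\ v\ }\one\longrightarrow j^!j_*\longrightarrow\one[-1],
\]
where $\one$ is the identity, together with $j^!\simeq j^*[-1]$. Let $R$ be the right adjoint of $F$. The triangle exhibits $T_{j_*F}\,j_*$ as a convolution of the complex
\[
j_*FR[-2]\xrightarrow{\ j_*FRv\ }j_*FR\longrightarrow j_*.
\]
It also forces $j_*v=0$, and this makes $j_*P_F$ a convolution of the same complex. The universal property of the counit shows that the complex has only one convolution, and the square follows. No hypothesis on $F$ is used. For the first half of the theorem we keep the long exact sequence of \cite{HT06,MR19}, and read off its connecting maps from a single scalar.

Several ingredients come from earlier work. The triangle is \cite[Proposition 3.1]{HT06}, stated for kernels. The criterion for uniqueness of convolutions, and the observation that counits satisfy it, belong to Anno and Logvinenko \cite{AL17b}; we include a short proof. The closest precedent for our approach is due to Hochenegger and Krug \cite[\S3]{HK22}, who prove the intertwining relation for $\bbP$-objects with $j_*$ replaced by an abstract `spherification functor', and hence without relative kernels. Like \cite{HT06}, they use that a certain morphism extends uniquely over a cone. For $\bbP$-functors such extensions need not be unique, and we only compare their cones. Finally, Arai \cite{Ara23} develops the relative kernel method for objects on fibres of flat families, and obtains autoequivalences of the fibre from spherical twists on the total space. Corollary \ref{cor:equiv} is a statement of the same kind.

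\subsection*{Conventions}
Varieties are smooth, connected and defined over $\bbC$, and $X$ and $Y$ are projective. Functors are derived. We use one letter for a Fourier--Mukai functor and its kernel, and write composition of kernels as juxtaposition. Thus $\one=\cO_\Delta$. \emph{All morphisms, cones and cohomology sheaves $\cH^i$ are those of kernels.} Composition is exact in each variable, and morphisms acting on different factors of a composite commute; we call the latter fact \emph{interchange}. We omit shifts from the names of morphisms.

Every kernel $G$ below has support proper over both factors. It therefore has adjoint kernels $G^L\dashv G\dashv G^R$, with units and counits satisfying the triangle identities; see \cite{CW10}, and \cite{AL12,AL17a} for non-projective varieties. For $F:\cD(X)\to\cD(Y)$ we write $L\dashv F\dashv R$, with unit $\eta:\one\to RF$ and counit $\eps:FR\to\one$.

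\section{Hochschild classes and deformations}

In this section we recall the obstruction classes of \cite{MR19} and state the triangle on which the proof rests.

\subsection{Obstruction classes}
By definition $\HH^i(X)=\Hom_{X\times X}(\one[-i],\one)$. This group vanishes for $i<0$ and equals $\bbC$ for $i=0$.

\begin{dfn}[{\cite[Definition 2.2]{MR19}}]
Given a kernel $F:\cD(X)\to\cD(Y)$ and classes $u\in\HH^2(X)$, $v\in\HH^2(Y)$, put
\[
\ob_F(u,v):=vF-Fu\in\Hom(F[-2],F).
\]
\end{dfn}

Our arguments use only this formula, but let us recall why it expresses the geometric wording of Theorem \ref{thm:main}(2). For a projective variety $Z$, a class $w\in\HH^2(Z)$ determines a first order deformation $\cD(Z,w)$ of $\cD(Z)$. An object $\cE$ lifts to a perfect object of $\cD(Z,w)$ exactly when the morphism $\cE[-2]\to\cE$ induced by $w$ is zero \cite{Low08,Tod09}. Kernels of functors $\cD(X,u)\to\cD(Y,v)$ live on the deformation of $X\times Y$ with class
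\[
w=\id\boxtimes v-\sigma_*u\boxtimes\id,
\]
where $\sigma$ swaps the factors of $X\times X$ \cite{Tod09}. One says that $F$ \emph{deforms along $(u,v)$} if its kernel lifts to this deformation. For kernels $A$ on $X\times X$ and $B$ on $Y\times Y$, the endofunctor of $\cD(X\times Y)$ with kernel $\sigma_*A\boxtimes B$ sends $F$ to $BFA$, naturally in $A$ and $B$. So $w$ acts on $F$ by $vF-Fu$, and $F$ deforms along $(u,v)$ if and only if $\ob_F(u,v)=0$.

\subsection{The triangle of a family}
From now on we fix a one-parameter deformation of $Y$, meaning a smooth family $\cY\to C$ over a smooth curve with fibre $j:Y\hookrightarrow\cY$ over a point $0\in C$. We write $\kappa\in\mathrm{H}^1(Y,\mathcal{T}_Y)$ for its Kodaira--Spencer class, and
\[
v:=I_Y(\kappa)\in\HH^2(Y)
\]
for the image of $\kappa$ under the Hochschild--Kostant--Rosenberg isomorphism. Let $\eta_j$ and $\eps_j$ be the unit and counit of $j_*\dashv j^!$.

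\begin{prop}[{cf.\ \cite[Proposition 3.1]{HT06}}]
\label{prop:triangle}
We have $j^!\simeq j^*[-1]$, and there is an exact triangle
\begin{equation}
\label{eq:triangle}
\one[-2]\xrightarrow{\ v\ }\one\xrightarrow{\ \eta_j\ }j^!j_*\longrightarrow\one[-1].
\end{equation}
\end{prop}

The proof is in Appendix \ref{app}. By the triangle identities, $j_*\eta_j$ and $\eta_jj^!$ are split monomorphisms. Since $\eta_j\circ v=0$, it follows that
\begin{equation}
\label{eq:kill}
j_*v=0\qquad\text{and}\qquad vj^!=0.
\end{equation}

\section{Pushing forward $\bbP$-functors}

Here we prove the equivalence of the two conditions in Theorem \ref{thm:main}.

\subsection{Split functors}
We use the same definitions as \cite[\S3.1]{MR19}, where `spherical' means `split $\bbS^d$'. The non-split notion is discussed in \S\ref{sec:nonsplit}.

\begin{dfn}[\cite{Cau12}]
A kernel $G$ with source $\cD(X)$ is a \emph{split $\bbS^d$-functor} if $G^R\simeq G^L[-d]$ and $G^RG\simeq\one\oplus\one[-d]$.
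\end{dfn}

\begin{dfn}[\cite{Add16}]
\label{def:P}
Let $n\geq1$. A kernel $F:\cD(X)\to\cD(Y)$ is a \emph{split $\bbP^n$-functor} if:
\begin{enumerate}
\item $R\simeq L[-2n]$;
\item there is an isomorphism $\gamma=(\gamma_0,\dots,\gamma_n):\bigoplus_{i=0}^n\one[-2i]\to RF$;
\item the morphism $R\eps F\circ RF\gamma_1:RF[-2]\to RF$ induces isomorphisms $\cH^{2k-2}(RF)\to\cH^{2k}(RF)$ for $1\leq k\leq n$.
\end{enumerate}
\end{dfn}

\subsection{The criterion for sphericity}

\begin{thm}
\label{thm:spherical}
Let $F:\cD(X)\to\cD(Y)$ be a split $\bbP^n$-functor with $\HH^{2n+2}(X)=0$. If $\ob_F(u,v)\neq0$ for all $u\in\HH^2(X)$, then $G:=j_*F$ is a split $\bbS^{2n+1}$-functor. Otherwise $G$ is not a split $\bbS^d$-functor for any $d$.
\end{thm}

\begin{proof}
The space $\Hom(\one,RF)$ is spanned by $\gamma_0$, so $\eta$ is a non-zero multiple of $\gamma_0$. Hence every morphism $\xi:\one[-2]\to RF$ is uniquely of the form $\eta\circ u+\lambda\gamma_1$ with $u\in\HH^2(X)$ and $\lambda\in\bbC$. Applying the adjunction isomorphism $\xi\mapsto\eps F\circ F\xi$, and putting $h:=\eps F\circ F\gamma_1$, we get an isomorphism
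\[
\HH^2(X)\oplus\bbC\xrightarrow{\ \sim\ }\Hom(F[-2],F),\qquad(u,\lambda)\mapsto Fu+\lambda h.
\]
So there is a unique pair $(u_0,\lambda)$ with
\begin{equation}
\label{eq:lambda}
vF=Fu_0+\lambda h,
\end{equation}
and $\ob_F(u,v)=F(u_0-u)+\lambda h$ is non-zero for all $u$ if and only if $\lambda\neq0$.

Composing \eqref{eq:triangle} with $R$ on the left and $F$ on the right shows that $G^RG=Rj^!j_*F$ is the cone of
\[
RvF=RFu_0+\lambda Rh:RF[-2]\to RF.
\]
By interchange, $\gamma$ identifies $RFu_0$ with a direct sum of shifts of $u_0:\cO_\Delta[-2]\to\cO_\Delta$, so $RFu_0$ is zero on cohomology sheaves. As $RF$ has no odd cohomology, we obtain exact sequences
\[
0\to\cH^{2k-1}(G^RG)\to\cH^{2k-2}(RF)\xrightarrow{\lambda Rh}\cH^{2k}(RF)\to\cH^{2k}(G^RG)\to0
\]
for all $k$. Here $Rh$ is the morphism of Definition \ref{def:P}(3).

If $\lambda=0$, then $\cH^i(G^RG)\simeq\cO_\Delta$ for $0\leq i\leq2n+1$. There are at least four such degrees, so $G^RG\not\simeq\one\oplus\one[-d]$.

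If $\lambda\neq0$, then the only cohomology sheaves of $G^RG$ are copies of $\cO_\Delta$ in degrees $0$ and $2n+1$. Truncation gives an exact triangle
\begin{equation}
\label{eq:cotwist}
\one\to G^RG\to\one[-2n-1]\to\one[1],
\end{equation}
which splits because its last arrow lies in $\HH^{2n+2}(X)=0$. Finally,
\[
G^R=Rj^!\simeq Lj^*[-2n-1]=G^L[-2n-1].\qedhere
\]
\end{proof}

\section{Comparing the twists}

In this section $F:\cD(X)\to\cD(Y)$ is an arbitrary kernel. We recall the two twists, and then show that $j_*$ intertwines them.

\subsection{Twists and convolutions}
The \emph{twist} of a kernel $G$ is the cone $T_G$ of the counit $\eps_G:GG^R\to\one$. The following standard fact is needed only to show that $P_F$ is invertible.

\begin{prop}[{\cite[Theorem 5.1]{AL17a}}]
\label{prop:twist}
Let $G$ be a kernel with source $\cD(X)$, and let $d>0$. If the unit $\one\to G^RG$ has cone $\one[-d]$ and $G^R\simeq G^L[-d]$, then $T_G$ is an autoequivalence.\footnote{The cited theorem asks that the canonical morphism $G^R\to G^RGG^L\to G^L[-d]$ be invertible. It is adjoint to the non-zero morphism $G^RG\to\one[-d]$, so it is non-zero. It is therefore invertible, as $\Hom(G^R,G^L[-d])\simeq\Hom(G^R,G^R)\simeq\Hom(\one,G^RG)=\bbC$ is spanned by an isomorphism.} In particular, this holds for split $\bbS^d$-functors.
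\end{prop}

Let $A\xrightarrow{a}B\xrightarrow{b}E$ be a complex in a triangulated category, so that $b\circ a=0$. Choose an exact triangle
\begin{equation}
\label{eq:cone}
A\xrightarrow{\ a\ }B\xrightarrow{\ k\ }K\xrightarrow{\ l\ }A[1]
\end{equation}
and a morphism $m:K\to E$ with $m\circ k=b$. The cone of $m$ is called a \emph{convolution} of the complex.\footnote{Taking the two cones in the other order produces the same objects \cite[Lemma 2.1]{AL17b}.} Convolutions exist and are preserved by exact functors. Replacing $a$ by $-a$ does not change them, since we can replace $l$ by $-l$.

\begin{lem}[{cf.\ \cite[Lemma 2.2]{AL17b}}]
\label{lem:unique}
If every morphism $A[1]\to E$ factors through $b$, then any two convolutions are isomorphic.
\end{lem}

\begin{proof}
Any two triangles \eqref{eq:cone} are related by an isomorphism which is the identity on $A$ and $B$, so we may fix one. Suppose that $mk=m'k=b$. Then $m'-m=\varphi l$ for some $\varphi:A[1]\to E$, and by hypothesis $\varphi=b\psi=mk\psi$ for some $\psi$. Thus $m'=m(\id_K+k\psi l)$. Since $lk=0$, the endomorphism $k\psi l$ has square zero. So $m$ and $m'$ differ by an automorphism of $K$, and have isomorphic cones.
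\end{proof}

Adjunction supplies the required factorisations. For any kernels $M$ and $N$ for which the expressions make sense:
\begin{align}
&\text{every }\varphi:MR\to N\text{ factors through }N\eps:NFR\to N;\label{eq:factor1}\\
&\text{every }\varphi:FM\to N\text{ factors through }\eps N:FRN\to N.\label{eq:factor2}
\end{align}
Indeed, interchange and the triangle identities give $\varphi=N\eps\circ\varphi FR\circ M\eta R$ in the first case, and $\varphi=\eps N\circ FR\varphi\circ F\eta M$ in the second.

\begin{dfn}[{\cite[\S6.2]{Cau12}, \cite[Theorem 4.3]{MR19}}]
Put $f:=vFR-FRv$, and let $P_F$ be the convolution of
\begin{equation}
\label{eq:P}
FR[-2]\xrightarrow{\ f\ }FR\xrightarrow{\ \eps\ }\one.
\end{equation}
When $F$ is a split $\bbP^n$-functor satisfying Theorem \ref{thm:main}(2), this is its \emph{$\bbP$-twist}.
\end{dfn}

Interchange gives $\eps\circ vFR=v\circ\eps=\eps\circ FRv$, so \eqref{eq:P} is a complex. Its convolution is unique by Lemma \ref{lem:unique} and \eqref{eq:factor1}.

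\subsection{The intertwining relation}

\begin{thm}
\label{thm:intertwine}
For every kernel $F:\cD(X)\to\cD(Y)$ there are isomorphisms
\[
T_{j_*F}\,j_*\simeq j_*P_F\qquad\text{and}\qquad j^!\,T_{j_*F}\simeq P_F\,j^!.
\]
\end{thm}

\begin{proof}
Put $G=j_*F$. Its counit is $\eps_G=\eps_j\circ j_*\eps j^!:j_*FRj^!\to\one$.

By \eqref{eq:kill} we have $j_*f=-j_*FRv$. So $j_*P_F$ is a convolution of
\begin{equation}
\label{eq:left}
j_*FR[-2]\xrightarrow{\ j_*FRv\ }j_*FR\xrightarrow{\ j_*\eps\ }j_*.
\end{equation}
On the other hand, \eqref{eq:triangle} shows that $k:=j_*FR\eta_j:j_*FR\to j_*FRj^!j_*$ is a cone of the first arrow of \eqref{eq:left}. By interchange and a triangle identity,
\[
\eps_Gj_*\circ k=\eps_jj_*\circ j_*\eta_j\circ j_*\eps=j_*\eps.
\]
Hence $\cone(\eps_Gj_*)=T_G\,j_*$ is also a convolution of \eqref{eq:left}. The two are isomorphic by Lemma \ref{lem:unique} and \eqref{eq:factor1}, with $M=j_*F[-1]$ and $N=j_*$.

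The second isomorphism is the mirror image. By \eqref{eq:kill} we have $fj^!=vFRj^!$, so $P_F\,j^!$ is a convolution of
\[
FRj^![-2]\xrightarrow{\ vFRj^!\ }FRj^!\xrightarrow{\ \eps j^!\ }j^!.
\]
The morphism $k':=\eta_jFRj^!$ is a cone of the first arrow, and
\[
j^!\eps_G\circ k'=j^!\eps_j\circ\eta_jj^!\circ\eps j^!=\eps j^!.
\]
So $j^!\,T_G$ is another convolution. Now use Lemma \ref{lem:unique} and \eqref{eq:factor2}, with $M=Rj^![-1]$ and $N=j^!$.
\end{proof}

\begin{cor}
\label{cor:equiv}
If $T_{j_*F}$ is an autoequivalence, then so is $P_F$.
\end{cor}

\begin{proof}
Write $T=T_{j_*F}$ and $P=P_F$. The cones of the unit and counit of $T^L\dashv T$ induce the zero functor, so they vanish, and $T^LT\simeq\one\simeq TT^L$. Taking left adjoints in $j^!T\simeq Pj^!$ gives $T^Lj_*\simeq j_*P^L$. Therefore
\[
j_*P^LP\simeq T^LTj_*\simeq j_*\qquad\text{and}\qquad j_*PP^L\simeq TT^Lj_*\simeq j_*.
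\]
For a kernel $M$ on $Y\times Y$, the composite $j_*M$ is the pushforward of $M$ along the closed embedding $\id_Y\times j$. On coherent sheaves this pushforward is exact and fully faithful. So $j_*M\simeq j_*\one$ forces $M$ to be a sheaf, isomorphic to $\cO_\Delta$. Thus $P^LP\simeq\one\simeq PP^L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (1) and (2) are equivalent by Theorem \ref{thm:spherical}, and the square commutes by Theorem \ref{thm:intertwine}. When the conditions hold, $P_F$ is an autoequivalence by Proposition \ref{prop:twist} and Corollary \ref{cor:equiv}.
\end{proof}

\section{Further remarks}

\subsection{The vanishing hypothesis}
\label{sec:nonsplit}
We used $\HH^{2n+2}(X)=0$ only to split \eqref{eq:cotwist}. Theorem \ref{thm:main} holds without it if `spherical' is taken in the sense of \cite{AL17a}, namely that $T_G$ and the cone $K$ of the unit $\one\to G^RG$ are both autoequivalences.

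To see this, note that for $G=j_*F$ the lowest cohomology sheaf of $G^RG$ is $\cH^0\simeq\cO_\Delta$. The unit is non-zero, so it is an isomorphism on $\cH^0$. If $\lambda\neq0$, then $K\simeq\one[-2n-1]$, and Proposition \ref{prop:twist} applies. If $\lambda=0$, then the lowest and highest cohomology sheaves of $K$ are copies of $\cO_\Delta$ in degrees $1$ and $2n+1$. This gives a non-zero morphism $K[2n+1]\to\cO_\Delta\to K[1]$, which is impossible for an invertible kernel because $\HH^{-2n}(X)=0$.

\subsection{Addington's $\bbP$-twist}
For $\xi:\one[-2]\to RF$, put
\[
\Theta(\xi):=(\eps FR-FR\eps)\circ F\xi R.
\]
Addington \cite{Add16} defines the $\bbP$-twist using $\Theta(\gamma_1)$ in place of $f$. Interchange and the triangle identities give $\Theta(RvF\circ\eta)=f$ and $\Theta(\eta\circ u_0)=0$. The adjoint form of \eqref{eq:lambda} is $RvF\circ\eta=\eta\circ u_0+\lambda\gamma_1$, so $f=\lambda\Theta(\gamma_1)$. When $\lambda\neq0$ the two complexes are isomorphic. Hence the $\bbP$-twist of Theorem \ref{thm:main} agrees with Addington's, and in particular does not depend on $\cY$.

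\appendix

\section{The Atiyah class and the triangle of a family}
\label{app}

We prove Proposition \ref{prop:triangle} by the argument of \cite[\S3]{HT06}, phrased as a comparison of two Yoneda extensions.

Let $\cI$ be the ideal of the diagonal in $Y\times Y$. The universal Atiyah class $\mathrm{At}_Y:\cO_\Delta\to\Delta_*\Omega_Y[1]$ and the Kodaira--Spencer class $\kappa:\Omega_Y\to\cO_Y[1]$ are the classes of the extensions
\begin{gather}
0\to\Delta_*\Omega_Y=\cI/\cI^2\to\cO_{Y\times Y}/\cI^2\to\cO_\Delta\to0,\label{eq:at}\\
0\to\cO_Y\xrightarrow{\ dt\ }\Omega_\cY|_Y\to\Omega_Y\to0,\label{eq:ks}
\end{gather}
where $t$ is a local parameter at $0\in C$. On $\mathrm{H}^1(Y,\mathcal{T}_Y)$ the Hochschild--Kostant--Rosenberg isomorphism is given by $I_Y(\kappa)=\Delta_*\kappa\circ\mathrm{At}_Y$ \cite[Proposition 4.4]{Cal05}. So, up to sign, $v$ is the class of the two-step extension obtained by splicing \eqref{eq:at} with $\Delta_*$ of \eqref{eq:ks}.

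\begin{proof}[Proof of Proposition \ref{prop:triangle}]
The parameter $t$ trivialises the normal bundle of the divisor $Y\subset\cY$, so $j^!\simeq j^*[-1]$.

Let $\cJ\subset\cO_{Y\times\cY}$ be the ideal of the graph of $j$. The kernel $j^*j_*$ is the derived restriction of $\cO_{Y\times\cY}/\cJ$ to the divisor $Y\times Y$, which is cut out by $t$ in a neighbourhood. Since $t$ is a non-zero-divisor on both $\cJ$ and $\cO_{Y\times\cY}$, the kernel $j^!j_*\simeq j^*j_*[-1]$ is the complex $\cJ/t\cJ\to\cO_{Y\times Y}$ in degrees $0$ and $1$. As $t\in\cJ$, its differential has image $\cI$ and kernel $t\cO_{Y\times\cY}/t\cJ\simeq\cO_\Delta$. This gives the exact top row of the commutative diagram
\[
\begin{tikzcd}[column sep=scriptsize]
0\ar[r] & \cO_\Delta\ar[r,"t"]\ar[d,equal] & \cJ/t\cJ\ar[r]\ar[d] & \cO_{Y\times Y}\ar[r]\ar[d] & \cO_\Delta\ar[r]\ar[d,equal] & 0\\
0\ar[r] & \cO_\Delta\ar[r,"t"] & \cJ/\cJ^2\ar[r] & \cO_{Y\times Y}/\cI^2\ar[r] & \cO_\Delta\ar[r] & 0,
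\end{tikzcd}
\]
whose middle vertical arrows are the quotient maps. The conormal sheaf $\cJ/\cJ^2$ of the graph is $\Delta_*(\Omega_\cY|_Y)$. Under this identification $t$ corresponds to $dt$, and $\cJ/\cJ^2\to\cI/\cI^2$ is restriction of forms. So the bottom row is the splice described above, and both rows have class $\pm v$. The truncation triangle of $j^!j_*$ therefore reads
\[
\one[-2]\xrightarrow{\ \pm v\ }\one\xrightarrow{\ \iota\ }j^!j_*\longrightarrow\one[-1].
\]
Since $\HH^{-1}(Y)=0$ and $\HH^0(Y)=\bbC$, the space $\Hom(\one,j^!j_*)$ is spanned by $\iota$. Hence $\eta_j$ is a non-zero multiple of $\iota$. An exact triangle remains exact when its arrows are multiplied by three scalars with product $1$, so we obtain \eqref{eq:triangle}.
\end{proof}

\end{document}
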